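\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\rr{\mathbb R}
\def\EE{\mathbb E}
\def\FF{\mathcal F}
\def\TT{\mathcal T}
\def\PP{\mathcal P_2(\rr^d)}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tv}{\mathrm{tv}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Total variation cutoff for nonlinear diffusions]{Nonlinear diffusion: total variation cutoff under McCann's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Linear diffusions with positive curvature are known to exhibit cutoff in total variation as soon as their mixing time is large compared with the inverse curvature. We prove the counterpart of this theorem for porous medium and fast diffusion equations with a uniformly convex potential, in the whole displacement convexity range $m\geq 1-1/d$. The width of the mixing window is bounded independently of the dimension, the exponent and the starting point, and non-Dirac initial data are allowed. Unlike in the linear case, the bound involves the logarithm of the condition number of the potential, and we show that this term is necessary for every $m>1$. The main tool is a dimension-free concentration estimate along nonlinear diffusions.
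\end{abstract}

\footnote{Date: December 2026. Mathematics Subject Classification: 35B40, 35K65, 35Q84, 49Q22, 60J60. Keywords: cutoff, nonlinear diffusions, optimal transport, concentration of measure.}

\medskip

This note is concerned with the nonlinear Fokker--Planck equation
\begin{equation}\label{eq}
\frac{\partial u_t}{\partial t}=\Delta u_t^m+\nabla\cdot(u_t\nabla V),\qquad t>0,\ x\in\rr^d,
\end{equation}
where $d\geq3$, $V\in C^{1,1}(\rr^d)$ and
\begin{equation}\label{hyp}
m\geq 1-\frac1d,\qquad I\leq\nabla^2V\leq L\,I,\qquad V(0)=\min V=0 .
\end{equation}
We set
$$
\theta=d(m-1)\geq-1,\qquad \beta=\frac{\theta}{\theta+2}\in[-1,1),
$$
so that $\beta=0$ in the linear case $m=1$. A lower bound $\nabla^2V\geq\kappa I$ with $\kappa>0$ reduces to \eqref{hyp} by the scaling $u_t(x)=\lambda^d\hat u_{\kappa t}(\lambda x)$, $\lambda^{\theta+2}=\kappa$. Thus $L$ stands for the condition number of $V$, and time is measured in units of $1/\kappa$.

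Let $\PP$ be the set of probability measures with finite second moment, $W_1$ and $W_2$ the Wasserstein distances, and $\TV(u,v)=\sup_E|u(E)-v(E)|$. Equation \eqref{eq} is the $W_2$ gradient flow \cite{Otto,AGS} of
$$
\FF(u)=\int U(u^{ac})\,dx+\int V\,du,\qquad U(r)=\frac{r^m}{m-1}\quad(U(r)=r\log r\ \text{ if } m=1).
$$
Here $u^{ac}$ is the density of the absolutely continuous part of $u$, and $\FF(u)=+\infty$ if $m\geq1$ and $u$ has a singular part. The bound on $m$ in \eqref{hyp} is R.~J.~McCann's condition \cite{McC} for the displacement convexity of the first term. The unique minimizer $u_\infty$ of $\FF$ is a density which, for some constant $c_\infty$, satisfies $U'(u_\infty)+V=c_\infty$ where $u_\infty>0$, and $V\geq c_\infty$ elsewhere.

By the solution of \eqref{eq} with initial datum $u_0\in\PP$ we mean the gradient flow $u_t=S_tu_0$. We use the following classical properties of this semigroup.
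\begin{enumerate}
\item[i)] $W_2(S_tu,S_tv)\leq e^{-t}W_2(u,v)$ and $\FF(S_tu)-\FF(u_\infty)\leq W_2(u,u_\infty)^2/(2t)$.
\item[ii)] $\TV(S_tu,S_tv)\leq\TV(u,v)$.
\item[iii)] If $u_0$ is a bounded density with compact support, then on finite time intervals $u_t$ is a bounded distributional solution of \eqref{eq}, with $u_t^m\in W^{1,1}(\rr^d)$ for a.e.\ $t$ and $w_t=\nabla u_t^m/u_t+\nabla V\in L^2(u_t\,dx\,dt)$. It is the only such solution, and $\FF(u_t)$ is absolutely continuous with derivative $-\int|w_t|^2u_t$.
\end{enumerate}
We refer to \cite[Sect.~10.4, 11.1, 11.2]{AGS} and \cite{CJMTU}. Property ii) and the boundedness in iii) come from the usual approximation by no-flux problems on balls of radius $n$, with $V$ mollified and $u^m$ replaced by $u^m+u/n$. Smooth positive data then give classical solutions, which contract $L^1$ and stay below $e^{dLt}\|u_0\|_\infty$. They converge to $S_tu_0$ by the stability of gradient flows under $\Gamma$-convergence \cite[Th.~11.2.1]{AGS}. General data are reached by applying the same truncation and mollification to $u$ and $v$, and using i).

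The function $\tv(t)=\TV(u_t,u_\infty)$ is nonincreasing by ii), and the mixing time is
$$
\tmix(\eps)=\inf\{t\geq0:\ \tv(t)\leq\eps\},\qquad 0<\eps<1.
$$
A sequence of such problems exhibits \emph{cutoff} if $\tmix(1-\eps)/\tmix(\eps)\to1$ for every $\eps\in(0,1/2)$.

For $m=1$, J.~Salez \cite{Sal} proved that $\tmix(\eps)-\tmix(1-\eps)\leq3/\eps^2$ for every point mass $u_0$ and every $V$ with $\nabla^2V\geq I$. Hence cutoff occurs as soon as the mixing time diverges. He also treated nonnegative curvature. F.~Pedrotti and J.~Salez \cite{PS} gave a proof based on optimal transport, which allows initial data satisfying a Poincar\'e inequality; see \cite{Ped} for an extension beyond convex potentials. D.~Chafa\"{\i} and M.~Fathi \cite{CF} located the cutoff time under a spectral rigidity assumption. The proofs in \cite{Sal,PS} rest on the local Poincar\'e inequality of Bakry--\'Emery theory, which is a statement about linear semigroups.

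For $m\neq1$, the only result that we know is due to D.~Chafa\"{\i}, M.~Fathi and N.~Simonov \cite{CFS}. They take $V=|x|^2/2$ and $u_0$ a point mass, so that $u_t$ is an explicit Barenblatt profile, and they prove cutoff for the $W_2$ distance, the relative entropy and the Fisher information. They list non-Dirac initial data among the open questions, and they propose to investigate whether the transport methods of the linear theory can be carried over to \eqref{eq}. Total variation cutoff for a nonlinear evolution of a different, discrete, nature was obtained in \cite{CLL}.

\smallskip

We settle the total variation problem for \eqref{eq} under \eqref{hyp}, without any explicit solution. The spread of a measure $u\in\PP$ will be measured by
$$
D(u)=\sup_F\ \min_{c\in\rr}\int|F-c|\,du\ \leq\ \sigma(u)=\sup_F\ \big(\mathrm{Var}_u F\big)^{1/2},
$$
where $F$ runs over the $1$-Lipschitz functions on $\rr^d$. Note that $\sigma(u)=0$ for a point mass, and that $\sigma(u)^2$ is at most the Poincar\'e constant of $u$. Both $D$ and $\sigma$ are $1$-Lipschitz for $W_2$.

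\begin{theorem}\label{window}
There is a universal constant $C$ such that, for all $d\geq3$, all $m$ and $V$ satisfying \eqref{hyp} and all $u_0\in\PP$,
\begin{equation}\label{main}
\big(1-\tv(t)\big)\,\tv(t+s)^2\leq C\,L^{|\beta|}\,\big(1+\sigma(u_0)\big)\,e^{-s},\qquad t,s\geq0 .
\end{equation}
In particular, for $0<\eps<1/2$,
\begin{equation}\label{width}
\tmix(\eps)-\tmix(1-\eps)\leq3\log\frac1\eps+|\beta|\log L+\log\big(1+\sigma(u_0)\big)+\log C .
\end{equation}
\end{theorem}

This gives a criterion for cutoff, and also the cutoff time for the rigid potentials of \cite{CF}.

\begin{corollary}\label{coro}
{\rm a)} Let $d,m,V,u_0$ depend on a parameter, and assume that for some $\eps_0\in(0,1)$
$$
\frac{\tmix(\eps_0)}{1+|\beta|\log L+\log(1+\sigma(u_0))}\longrightarrow+\infty .
$$
Then cutoff occurs.

{\rm b)} Let $V(x)=x_1^2/2+W(x_2,\dots,x_d)$ satisfy \eqref{hyp} and let $r\geq\sqrt d$. Denote by $\tmix^r(\eps)$ the supremum of $\tmix(\eps)$ over $u_0=\delta_{x_0}$, $|x_0|\leq r$. Then, with $C$ universal,
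$$
\big|\tmix^r(\eps)-\log r\big|\leq C\Big(\log\frac1{\eps(1-\eps)}+|\beta|\log L\Big),\qquad0<\eps<1 .
$$
\end{corollary}

In the setting of \cite{CFS}, where $L=1$ and $r$ is of order $\sqrt d$, we obtain total variation cutoff at time $\frac12\log d$ with a bounded window, uniformly in $m\geq1-1/d$.

The condition number disappears from \eqref{width} when $m=1$, in agreement with \cite{Sal}. For porous medium equations it cannot be removed, so that the linear criterion is false for them.

\begin{theorem}\label{sharp}
Fix $d\geq3$ and $m>1$, and let $\gamma=\frac{d-1}{2d}\,\beta$. There are $\eps\in(0,1/2)$ and $C$, depending only on $d$ and $m$, with the following property. For every large $L$ there are a potential $V$ satisfying \eqref{hyp} and a point mass $u_0$ for which
$$
\tmix(1-\eps)\leq2\gamma\log L+C,\qquad\tmix(\eps)\geq3\gamma\log L-C .
$$
\end{theorem}

Since $\gamma\geq\beta/3$, the term $|\beta|\log L$ in \eqref{width} is optimal up to a factor $3$ for all $m>1$.

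To prove Theorem \ref{window} we follow the scheme of \cite{PS}: two concentrated measures which overlap are close in a transport distance, and the flow turns this closeness into closeness in total variation. The missing ingredient is the concentration of $u_t$. It is provided by the next result, which holds for general nonlinearities and drifts.

\begin{theorem}\label{conc}
Let $f$ be continuous on $[0,+\infty)$ and positive on $(0,+\infty)$, with $f(0)=0$ and
\begin{equation}\label{mccann}
r\mapsto r^{-1+1/d}f(r)\quad\text{nondecreasing.}
\end{equation}
Let $b$ be a Lipschitz vector field with $(b(x)-b(y))\cdot(x-y)\leq-\kappa|x-y|^2$ for some $\kappa\geq0$. Let $(u_t)_{0\leq t\leq T}$ be a $W_2$-continuous curve of probability densities which solves $\partial_tu=\Delta f(u)-\nabla\cdot(ub)$ in the sense of distributions, with $f(u)\in L^1((0,T)\times\rr^d)$. Then
$$
D(u_T)\leq e^{-\kappa T}D(u_0)+13\sqrt A,\qquad\text{where}\quad A=\int_0^Te^{-\kappa(T-t)}\int_{\rr^d}f(u_t)\,dx\,dt .
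$$
\end{theorem}

Its proof combines two known devices. The first is the change of measure on path space used to prove transport inequalities for linear diffusions, as in \cite{DGW}. The second is the computation by which F.~Bolley and J.~A.~Carrillo \cite{BC}, after \cite{BGG}, derive the $W_2$ contraction from \eqref{mccann}, using the Monge--Amp\`ere equation and the arithmetic-geometric inequality. The quadratic cost does not suit our purpose, because the diffusivity $f(u)/u$ is controlled only on average. We use instead the Lipschitz cost $(\ell^2+|x-y|^2)^{1/2}$. We do not claim that the flow contracts it. The point is that the defect in the contraction estimate does not grow with the dimension.

\bigskip

{\bf Proof of Theorem \ref{conc}.}

Write $P_t=f(u_t)$ and $p(t)=\int P_t\,dx$. Call a function $g$ \emph{admissible} for a probability measure $u$ if $1/2\leq g\leq3/2$ and $\int g\,du=1$. For Lipschitz $F$, the maximum of $\int F(g-1)\,du$ over admissible $g$ equals $\frac12\min_c\int|F-c|\,du$. It is attained at $g=1+\frac12\,\mathrm{sign}(F-c)$, where $c$ is a median of $F$ and the sign is given on $\{F=c\}$ the value which makes $g$ admissible. By Kantorovich--Rubinstein duality,
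\begin{equation}\label{dual}
D(u)=2\sup_{g\ \rm admissible}W_1(u,gu).
\end{equation}
We fix $g$ admissible for $u_T$. We will build a curve ending at $gu_T$ and show that it stays close to $u_t$.

\vskip6pt

{\bf Step 1: Changing the measure.-} Let $a_t=P_t/u_t$ where $u_t>0$, and $a_t=0$ elsewhere. Then $u$ solves a linear Fokker--Planck equation whose coefficients $a$ and $b$ are integrable against $u_t\,dx\,dt$. By the superposition principle \cite{Fig}, \cite[Th.~2.5]{Tre}, there is a weak solution of
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sqrt{2a_t(X_t)}\,dB_t
\end{equation}
such that $X_t$ has law $u_t$ for every $t$. Let $M_t$ be the conditional expectation of $g(X_T)$ given the past up to time $t$. By the Kunita--Watanabe decomposition, $M_t-M_0$ is the sum of $\int_0^tZ_s\cdot dB_s$ and a martingale orthogonal to $B$. With $\zeta(t)^2=\EE|Z_t|^2$ we have
$$
\int_0^T\zeta(t)^2\,dt\leq\mathrm{Var}\,g(X_T)\leq\frac14 .
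$$
Let $v_t$ be the law of $X_t$ under the probability measure with density $g(X_T)$. Then $v_t=h_tu_t$ with $h_t$ admissible for $u_t$, and $v_T=gu_T$. It\^o's formula for $M_t\chi(X_t)$, $\chi\in C_c^\infty(\rr^d)$, gives
$$
\frac{\partial v_t}{\partial t}=\Delta(h_tP_t)-\nabla\cdot(v_tb)-\nabla\cdot j_t,\qquad j_t(dx)=\EE\big[\sqrt{2a_t(X_t)}\,Z_t\,;\,X_t\in dx\big].
$$
By the Cauchy--Schwarz inequality, the vector measure $j_t$ has total mass at most $\sqrt{2p(t)}\,\zeta(t)$.

\vskip6pt

{\bf Step 2: Differentiating the cost.-} A superscript $\delta$ denotes the convolution with a standard mollifier supported in the ball of radius $\delta$. We have $\partial_tu^\delta+\nabla\cdot J=0$ and $\partial_tv^\delta+\nabla\cdot\tilde J=0$, where
$$
J=(ub)^\delta-\nabla P^\delta,\qquad\tilde J=(vb)^\delta-\nabla(hP)^\delta+j^\delta
$$
belong to $L^1((0,T)\times\rr^d)$. Fix $\ell>0$, let $c(z)=(\ell^2+|z|^2)^{1/2}$, and let $\TT(t)$ be the optimal transport cost between $u_t^\delta$ and $v_t^\delta$ for $c(x-y)$. Then
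\begin{equation}\label{sandwich}
W_1(u^\delta_t,v^\delta_t)\leq\TT(t)\leq\ell+W_1(u^\delta_t,v^\delta_t).
\end{equation}

For given $t$, let $\pi$ be an optimal plan and $(\varphi,\psi)$ a pair of $c$-conjugate Kantorovich potentials \cite[Th.~5.10]{Vil}. Since $|\nabla c|\leq1$ and $0<\nabla^2c\leq I/\ell$, both potentials are $1$-Lipschitz and semiconcave on $\rr^d$. They are admissible in the dual problem at any other time $s$, so that
$$
\TT(t)-\TT(s)\leq\int_s^t\!\!\int\big(\nabla\varphi\cdot J_r+\nabla\psi\cdot\tilde J_r\big)\,dx\,dr .
$$
Hence $\TT$ is absolutely continuous, and for a.e.\ $t$
\begin{equation}\label{deriv}
\TT'(t)\leq\int\nabla\varphi\cdot J_t\,dx+\int\nabla\psi\cdot\tilde J_t\,dx .
\end{equation}
We fix such a $t$ and drop it from the notation.

By Alexandrov's theorem, for $\pi$-a.e.\ $(x,y)$ the function $\varphi$ is twice differentiable at $x$ and $\psi$ is twice differentiable at $y$. The function $c(x'-y')-\varphi(x')-\psi(y')$ is minimal at $(x,y)$. With $H=\nabla^2c(x-y)$, this gives
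$$
\nabla\varphi(x)=-\nabla\psi(y)=\nabla c(x-y),\qquad N:=H-\nabla^2\varphi(x)\geq0,\qquad\tilde N:=H-\nabla^2\psi(y)\geq0 .
$$
Since $\nabla c$ is a diffeomorphism onto the open unit ball, $y$ is a function of $x$ with approximate differential $H^{-1}N$, and $x$ is a function of $y$ with approximate differential $H^{-1}\tilde N$. The change of variables formula \cite[Lem.~5.5.3]{AGS} yields, $\pi$-a.e.,
$$
\det N=\lambda^d\det H,\qquad\det\tilde N=\lambda^{-d}\det H,\qquad\text{where}\quad\lambda=\Big(\frac{u^\delta(x)}{v^\delta(y)}\Big)^{1/d}.
$$
Let $\eta=(\det H)^{1/d}$. By the arithmetic-geometric inequality for $N$ and $\tilde N$,
\begin{equation}\label{amgm}
\Delta\varphi(x)\leq(\mathrm{tr}\,H-d\eta)+d\eta\,(1-\lambda),\qquad\Delta\psi(y)\leq(\mathrm{tr}\,H-d\eta)+d\eta\,(1-\lambda^{-1}).
\end{equation}
With $c=c(x-y)$, the eigenvalues of $H$ are $1/c$, with multiplicity $d-1$, and $\ell^2/c^3$. Therefore $\eta\leq1/\ell$ and
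\begin{equation}\label{defect}
\mathrm{tr}\,H-d\eta\leq\frac dc\Big(1-\Big(\frac\ell c\Big)^{2/d}\Big)\leq\frac2c\log\frac c\ell\leq\frac2{e\ell}.
\end{equation}
This is the dimension-free bound on the defect announced above.

We now estimate the terms in \eqref{deriv}. The term with $j^\delta$ is at most $\sqrt{2p}\,\zeta$. For the drift we use $|(ub)^\delta-u^\delta b|\leq\mathrm{Lip}(b)\,\delta\,u^\delta$, and the same bound for $v$. Up to an error $2\,\mathrm{Lip}(b)\,\delta$, the drift terms add up to
$$
\int\frac{(x-y)\cdot(b(x)-b(y))}{c(x-y)}\,d\pi\leq-\kappa\int\frac{|x-y|^2}{c(x-y)}\,d\pi\leq-\kappa\,(\TT-\ell).
$$
For the diffusion, the singular part of the distributional Laplacian of a semiconcave function is nonpositive. Since $P^\delta\in W^{1,1}(\rr^d)$ and $\nabla\varphi$ is bounded, we get $-\int\nabla\varphi\cdot\nabla P^\delta\leq\int P^\delta\Delta\varphi$, and likewise for $\psi$. Set
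$$
\alpha=\frac{P^\delta(x)}{u^\delta(x)},\qquad\tilde\alpha=\frac{(hP)^\delta(y)}{v^\delta(y)},\qquad R=d\,\big[\alpha(1-\lambda)+\tilde\alpha(1-\lambda^{-1})\big],
$$
and note that $\int(\alpha+\tilde\alpha)\,d\pi\leq\frac52p$. By \eqref{amgm} and \eqref{defect},
\begin{equation}\label{ineq}
\TT'\leq-\kappa\,(\TT-\ell)+\frac{5p}{e\ell}+\frac1\ell\int R_+\,d\pi+\sqrt{2p}\,\zeta+2\,\mathrm{Lip}(b)\,\delta .
\end{equation}

\vskip6pt

{\bf Step 3: Use of McCann's condition.-} Let $a(r)=f(r)/r$, so that $r^{1/d}a(r)$ is nondecreasing by \eqref{mccann}. Let $G_\delta$ be the set where $u^\delta>0$ and where both $P^\delta/u^\delta$ and $(hP)^\delta/v^\delta$ lie between $2^{-1/d}a(u^\delta)$ and $2^{1/d}a(u^\delta)$. We claim that
\begin{equation}\label{claim}
R\leq(\alpha+\tilde\alpha)\log8\qquad\text{if }x,y\in G_\delta .
\end{equation}
Let $r=u^\delta(x)$ and $\tilde r=u^\delta(y)$. Since $v^\delta/u^\delta\in[1/2,2]$, we have $\lambda^d/2\leq r/\tilde r\leq2\lambda^d$.

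Assume first that $\lambda\leq1$, and write $R=d(1-\lambda)(\alpha-\tilde\alpha/\lambda)$. If $\lambda^d\geq1/2$, then $R\leq d(1-\lambda)\alpha\leq\alpha\log2$. Otherwise $r\leq\tilde r$, and \eqref{mccann} gives
$$
a(\tilde r)\geq(r/\tilde r)^{1/d}a(r)\geq2^{-1/d}\lambda\,a(r).
$$
Hence $\tilde\alpha/\lambda\geq8^{-1/d}\alpha$, and $R\leq d(1-8^{-1/d})\,\alpha\leq\alpha\log8$. The case $\lambda\geq1$ follows by exchanging $(\alpha,r,\lambda)$ and $(\tilde\alpha,\tilde r,\lambda^{-1})$. This proves \eqref{claim}.

On the complement $\mathcal B$ of $G_\delta\times G_\delta$ we use the crude bound $R\leq d(\alpha+\tilde\alpha)$. We have $\pi(\mathcal B)\leq\frac52\int_{G_\delta^c}u^\delta$. For $k\geq0$, Jensen's inequality gives $\int(\alpha-k)_+\,d\pi\leq\int(P-ku)_+$ and $\int(\tilde\alpha-k)_+\,d\pi\leq\frac32\int(P-ku)_+$. Thus
$$
\int_{\mathcal B}(\alpha+\tilde\alpha)\,d\pi\leq\omega_\delta(t):=\frac52\,\inf_{k\geq0}\Big\{2k\int_{G_\delta^c}u^\delta+\int(P-ku)_+\Big\}\leq\frac52\,p(t).
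$$
By the Lebesgue differentiation theorem, a.e.\ point of $\{u>0\}$ belongs to $G_\delta$ for all small $\delta$. Moreover $u^\delta\to u$ in $L^1$, so $\int_{G_\delta^c}u^\delta\to0$. Hence $\omega_\delta(t)\to0$ for a.e.\ $t$, and $\omega_\delta\to0$ in $L^1(0,T)$ by dominated convergence.

\vskip6pt

{\bf Step 4: Conclusion.-} Since $5/e+\frac52\log8\leq8$, inequality \eqref{ineq} becomes
$$
\TT'\leq-\kappa\,(\TT-\ell)+\frac{8p}\ell+\sqrt{2p}\,\zeta+\frac d\ell\,\omega_\delta+2\,\mathrm{Lip}(b)\,\delta .
$$
We integrate, use \eqref{sandwich} and the Cauchy--Schwarz inequality, and let $\delta$ go to $0$. This gives
$$
W_1(u_T,gu_T)\leq e^{-\kappa T}W_1(u_0,h_0u_0)+\ell+\frac{8A}\ell+\sqrt{\frac A2}.
$$
We choose $\ell=\sqrt{8A}$ and conclude by \eqref{dual}, since $4\sqrt8+\sqrt2\leq13$.
\hfill$\Box$

\bigskip

{\bf Proof of Theorem \ref{window}.}

Throughout this proof and the next one, $C$ denotes universal constants.

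\vskip6pt

{\bf Step 1: Concentration of the solution.-} We show that
\begin{equation}\label{Dbound}
D(u_t)\leq C\big(L^{|\beta|/2}+\sigma(u_0)\big),\quad t\geq0,\qquad\text{and}\qquad D(u_\infty)\leq C\,L^{|\beta|/2}.
\end{equation}
The second bound follows from the first one by taking $u_0=\delta_0$ and $t\to\infty$. For the first one we may assume, by i) and the $W_2$ continuity of $D$ and $\sigma$, that $u_0$ is a bounded density with compact support. Theorem \ref{conc} then applies with $\kappa=1$, and it remains to estimate $p(t)=\int u_t^m$. If $m=1$, then $p=1$ and there is nothing to prove.

Let $m>1$ and $P=u_t^m$. By iii), the derivative of $\int Vu_t$ is $-\int\nabla V\cdot w_t\,u_t$. Subtracting it from the derivative of $\FF(u_t)$ and integrating by parts, we get
$$
\frac{p'}{m-1}=-\int\frac{|\nabla P|^2}{u_t}+\int P\,\Delta V\leq-\Big(\int|\nabla P|\Big)^2+dL\,p .
$$
The unit ball has volume at least $(2/\sqrt d)^d$, so the isoperimetric inequality gives $\int|\nabla P|\geq2\sqrt d\,\|P\|_{d/(d-1)}$. Jensen's inequality for the measure $u_t$ gives $\|P\|_{d/(d-1)}\geq p^{1+1/\theta}$. Hence $y=p^{1/\beta}$ satisfies $y'\leq(\theta+2)\,y\,(L-4y)$. Comparing with the supersolution $L+1/((\theta+2)t)$, we find
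\begin{equation}\label{pbound}
p(t)\leq L^\beta+\big((\theta+2)\,t\big)^{-\beta},\qquad t>0 .
\end{equation}
The integral of the last term over $(0,1)$ is $\frac12(\theta+2)^{2/(\theta+2)}\leq2$, and this term is at most $1$ for $t\geq1$. So $A\leq4L^\beta$, which proves \eqref{Dbound}.

Let now $m<1$. Let $\bar x$ be the mean of $u_t$ and $q(t)=\frac1d\int|x-\bar x|^2u_t$. By \eqref{eq} and \eqref{hyp} we have $q'\leq2p-2q$, and moreover $q(0)\leq\sigma(u_0)^2$. H\"older's inequality with the weight $\omega=1+|x-\bar x|^2/(dq)$ and Stirling's formula give
$$
\int u_t^{1-1/d}\leq\Big(\int\omega\,u_t\Big)^{1-1/d}\Big(\int\omega^{1-d}\Big)^{1/d}\leq2\sqrt{\pi dq}\,\Big(\frac{\Gamma(d/2-1)}{\Gamma(d-1)}\Big)^{1/d}\leq C\sqrt q .
$$
Since $|\theta|\leq1$, Jensen's inequality then yields
\begin{equation}\label{pfast}
p\leq\Big(\int u_t^{1-1/d}\Big)^{|\theta|}\leq1+C\sqrt q .
\end{equation}
Hence $q(t)\leq\max\{q(0),C\}$ for all $t$. So $A\leq C(1+\sigma(u_0))$, and \eqref{Dbound} follows again.

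\vskip6pt

{\bf Step 2: The steady state.-} Let $a_\infty=u_\infty^{m-1}$ on $\{u_\infty>0\}$. We show that
\begin{equation}\label{steady}
\frac1d\int|x|^2u_\infty\leq\int u_\infty^m\leq C\,L^{|\beta|},\qquad K:=\int_{\{u_\infty>0\}}a_\infty^{-1/2}\,u_\infty\leq C\,L^{|\beta|/2}.
\end{equation}
The first inequality follows from $\nabla u_\infty^m=-u_\infty\nabla V$ and $x\cdot\nabla V\geq|x|^2$. For $m>1$ the second one follows from \eqref{pbound}, applied to $u_0=u_\infty$ with $t\to\infty$. For $m<1$ it follows from the first one and \eqref{pfast}. If $m=1$, then $\int u_\infty^m=K=1$. It remains to bound $K$ for $m\neq1$.

Let $m<1$ and $n=1/(1-m)\geq d$. Then $u_\infty=a_\infty^{-n}$ and $a_\infty=a_0+V/(n-1)$, where $a_0=\min a_\infty$. Since $V\leq L|x|^2/2$,
$$
1=\int a_\infty^{-n}\geq a_0^{-n}\int\exp\Big(-\frac{nL|x|^2}{2(n-1)a_0}\Big)dx\geq a_0^{-n}\Big(\frac{a_0}L\Big)^{d/2}.
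$$
Thus $a_0\geq L^{-d/(2n-d)}=L^\beta$, and $K\leq L^{|\beta|/2}$.

Let $m>1$ and $n=1/(m-1)$. Then $u_\infty=a_\infty^n$ and $a_\infty=\phi/(n+1)$, where $\phi=(c_\infty-V)_+$. Write $c_\infty=\tau(n+d)$. The support of $\phi$ lies in the ball of radius $\sqrt{2c_\infty}$, and the unit ball has volume at most $(2\pi e/d)^{d/2}$. Hence
$$
1\leq\Big(\frac{c_\infty}{n}\Big)^n\Big(\frac{4\pi e\,c_\infty}d\Big)^{d/2}\leq\tau^ne^d\,(4\pi e\tau)^{d/2}e^{n/2}\leq(4\pi e^3\tau)^{n+d/2},
$$
so that $c_\infty\geq(n+d)/C$. With $k=n+1/2$, an integration by parts and $x\cdot\nabla V\geq V$ give
$$
d\int\phi^k=k\int_{\{\phi>0\}}\phi^{k-1}\,x\cdot\nabla V\geq k\int_{\{\phi>0\}}\phi^{k-1}(c_\infty-\phi).
$$
In terms of $a_\infty$, this implies
$$
K\leq\frac{(n+1)(d+k)}{k\,c_\infty}\int a_\infty^{1/2}\,u_\infty\leq C\Big(\int u_\infty^m\Big)^{1/2},
$$
which completes the proof of \eqref{steady}.

\vskip6pt

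{\bf Step 3: From $W_1$ to total variation.-} We show that for every $u\in\PP$
\begin{equation}\label{smooth}
\TV(S_su,u_\infty)^2\leq C\,K\,e^{-s}\,W_1(u,u_\infty),\qquad s\geq1 .
\end{equation}

We first need an inequality of Csisz\'ar--Kullback type, as in \cite{Otto,CJMTU}, with explicit constants. Let $v\in\PP$ and $z=v^{ac}/u_\infty$ on $\{u_\infty>0\}$. Write $\int V\,d(v-u_\infty)=\int(V-c_\infty)\,d(v-u_\infty)$. The part of $v$ on $\{u_\infty=0\}$ and the singular part of $v$ contribute nonnegative terms to $\FF(v)-\FF(u_\infty)$; for the latter, note that $c_\infty<0$ when $m<1$. Therefore
$$
\FF(v)-\FF(u_\infty)\geq\int_{\{u_\infty>0\}}u_\infty^m\,\Psi_m(z),\qquad\Psi_m(z)=1-z-z\int_z^1r^{m-2}\,dr\geq0 .
$$
For $z\in[0,1]$, the quantity $\Psi_m(z)$ is nondecreasing in $m$. Also $\Psi_m(1)=\Psi_m'(1)=0$ and $\Psi_m''(z)=mz^{m-2}$. Since $m\geq2/3$, we get $\Psi_m(z)\geq\Psi_{2/3}(z)\geq(1-z)^2/3$ on $[0,1]$. By H\"older's inequality,
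\begin{equation}\label{CK}
\TV(v,u_\infty)^3=\Big(\int(1-z)_+\,u_\infty\Big)^3\leq K^2\int(1-z)_+^2\,u_\infty^m\leq3K^2\big(\FF(v)-\FF(u_\infty)\big).
\end{equation}

Let now $(X,Y)$ be an optimal coupling for $W=W_1(u,u_\infty)>0$, and let $\eta>0$. Let $\tilde u$ be the law of the variable equal to $X$ if $|X-Y|\leq W/\eta$ and to $Y$ otherwise. Then $\TV(u,\tilde u)\leq\eta$ and $W_2(\tilde u,u_\infty)^2\leq W^2/\eta$. The two parts of i), used on time intervals of lengths $s-1$ and $1$, give $\FF(S_s\tilde u)-\FF(u_\infty)\leq Ce^{-2s}W^2/\eta$. By ii) and \eqref{CK},
$$
\TV(S_su,u_\infty)\leq\eta+C\big(K^2e^{-2s}W^2/\eta\big)^{1/3}.
$$
The choice $\eta^2=Ke^{-s}W$ proves \eqref{smooth}.

\vskip6pt

{\bf Step 4: Conclusion.-} Assume that $\eps=1-\tv(t)>0$. As in \cite{PS}, we interpolate between $u_t$ and $u_\infty$ by the probability measure $\mu=\min(u_t,u_\infty)/\eps$. We have $|u_t-\mu|\leq u_t/\eps$. Hence, for every $1$-Lipschitz $F$ and every constant $c$,
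$$
\int F\,d(u_t-\mu)\leq\frac1\eps\int|F-c|\,du_t .
$$
Thus $W_1(u_t,\mu)\leq D(u_t)/\eps$, and similarly for $u_\infty$. By \eqref{Dbound},
\begin{equation}\label{overlap}
\big(1-\tv(t)\big)\,W_1(u_t,u_\infty)\leq D(u_t)+D(u_\infty)\leq C\big(L^{|\beta|/2}+\sigma(u_0)\big).
\end{equation}
For $s\geq1$, inequality \eqref{main} follows from \eqref{overlap}, \eqref{steady} and \eqref{smooth} applied to $u_t$. For $s<1$ it is trivial. Finally \eqref{width} follows by letting $t$ decrease to $\tmix(1-\eps)$.
\hfill$\Box$

\bigskip

{\bf Proof of Corollary \ref{coro}.}

For $\eps<\min(\eps_0,1/2)$ we have $\tmix(\eps)\geq\tmix(\eps_0)$, so the right-hand side of \eqref{width} is $o(\tmix(\eps))$. Larger values of $\eps$ follow by monotonicity. This proves a).

For b), if $|x_0|\leq r$ then $W_1(\delta_{x_0},u_\infty)\leq CL^{|\beta|/2}r$ by \eqref{steady}. Hence $\tv(s)^2\leq CL^{|\beta|}re^{-s}$ by \eqref{smooth}, which gives the upper bound. For $x_0=(r,0,\dots,0)$ the equation gives $\int x_1\,du_t=re^{-t}$, whereas $\int x_1\,du_\infty=0$. So $W_1(u_t,u_\infty)\geq re^{-t}$. By \eqref{overlap}, $\tv(t)\leq\eps$ forces $(1-\eps)\,re^{-t}\leq CL^{|\beta|/2}$, which gives the lower bound.
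\hfill$\Box$

\bigskip

{\bf Proof of Theorem \ref{sharp}.}

The idea is that the diffusivity increases with the density. We first compress the solution in $d-1$ directions, which makes it spread widely in the last one. A stiff wall then brings half of the mass close to the origin, while the other half needs a long time to return. In this proof, the constants $c,C>0$ depend on $d$ and $m$ only, and $o(1)$ refers to $L\to\infty$.

Let $R$ be the radius of the support of the steady state for the potential $|x|^2/2$. Let $R_0=2R$, $\Lambda=(L-1)/3$, and
$$
V(x)=\frac{|x|^2}2+\Lambda\,\Phi(x),\qquad\Phi(x)=\frac12\sum_{i<d}(x_i-R_0)_+^2+\frac12(-x_1-x_d-R_0)_+^2 .
$$
Then \eqref{hyp} holds. Since $\Phi\geq0$ vanishes on the ball of radius $R$, the steady state $u_\infty$ is the one for $|x|^2/2$. In particular $u_\infty$ and $K$ do not depend on $L$.

\vskip6pt

{\bf Step 1: Spreading.-} Let $Q(x)=\frac12|x|^2+\frac\Lambda2\sum_{i<d}(x_i-R_0)^2$. The function
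$$
B(x)=\Big[\frac{m-1}{2m}\Big(\rho^2-(1+\Lambda)\sum_{i<d}x_i^2-x_d^2\Big)\Big]_+^{1/(m-1)},\qquad\rho=R\,(1+\Lambda)^\gamma,
$$
is a probability density, by scaling from the case $\Lambda=0$. It is supported in the ball of radius $\rho$. Under $B$, the variable $x_d/\rho$ has a symmetric density on $[-1,1]$ which does not depend on $L$. If $\dot\xi_t=-\nabla Q(\xi_t)$, then $B(\cdot-\xi_t)$ solves \eqref{eq} with the potential $Q$, the velocity field being $\dot\xi_t$.

Let $T=2\log\rho$, and choose $\xi$ with $\xi_T=(R_0+3\rho,\dots,R_0+3\rho,0)$. For $t\leq T$, the first $d-1$ coordinates of $\xi_t$ are at least $R_0+3\rho$ and the last one is $0$. So $V=Q$ near the support of $B(\cdot-\xi_t)$. By iii), $S_TB(\cdot-\xi_0)$ is equal to $v_0:=B(\cdot-\xi_T)$. We take $u_0=\delta_{\xi_0}$. Then i) gives
$$
W_2(u_T,v_0)\leq\rho\,e^{-T}=o(1).
$$

\vskip6pt

{\bf Step 2: Splitting.-} Let $\tau=3\Lambda^{-1}\log\Lambda$. Let $X$ be the process \eqref{sde} associated with $S_tv_0$, and let $Y$ solve $\dot Y=-\Lambda\nabla\Phi(Y)$ with $Y_0=X_0$. Since $\Phi$ is convex and minimal at $0$, we have $|Y_t|\leq|Y_0|\leq C\rho$. By It\^o's formula, the convexity of $\Phi$ and \eqref{pbound},
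$$
\EE|X_\tau-Y_\tau|^2\leq\int_0^\tau\Big(\frac12\,\EE|Y_t|^2+2d\int(S_tv_0)^m\Big)dt\leq C\big(\rho^2\tau+L^\beta\tau+\tau^{1-\beta}\big).
$$
This is $o(1)$, because $2\gamma<\beta<1$.

We now follow $Y$ in the time $\Lambda t$, writing $Y^i$ for its coordinates. For $1<i<d$, the difference $Y^i-R_0$ is positive and decays at rate $1$. The quantities $y=Y^1-R_0$ and $z=-Y^1-Y^d-R_0$ solve
$$
y'=-y_++z_+,\qquad z'=y_+-2z_+ .
$$
Hence $y$ stays positive and $(y^2+z_+^2)'\leq-\frac23(y^2+z_+^2)$. At $t=\tau$ we thus have $y+z_+\leq C\rho/\Lambda=o(1)$. Moreover $Y^d+2R_0=-(y+z)$ and $(y+z)'=-z_+$. If $Y_0^d\geq-2R_0$, then $z$ stays negative and $Y^d$ is constant. Otherwise $y+z$ stays positive, since $z_+\leq(y+z)_+$, and then $Y^d_\tau=-2R_0+o(1)$.

Let $\mu$ be the law of $\big(R_0,\dots,R_0,\max\{X_0^d,-2R_0\}\big)$, and $T_1=T+\tau$. We have proved that
\begin{equation}\label{split}
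W_2(u_{T_1},\mu)=o(1).
\end{equation}

\vskip6pt

{\bf Step 3: Conclusion.-} The measure $\mu$ has an atom of mass $\frac12-o(1)$ at $(R_0,\dots,R_0,-2R_0)$. By \eqref{split}, for large $L$, the measure $u_{T_1}$ gives mass at least $1/4$ to the unit ball around this point. Let $\tilde u$ be $u_{T_1}$ conditioned on this ball. Then $\TV(u_{T_1},\tilde u)\leq3/4$ and $W_1(\tilde u,u_\infty)\leq C$. By \eqref{smooth}, $\TV(S_s\tilde u,u_\infty)\leq1/8$ for some $s\leq C$. By ii),
$$
\tmix(7/8)\leq2\log\rho+C .
$$

On the other hand, \eqref{split} gives $\int x_d\,du_{T_1}\geq c\rho$ and $W_2(u_{T_1},u_\infty)\leq C\rho$. Since $\partial_dV\leq x_d$, the function $e^t\int x_d\,du_t$ is nondecreasing; this follows from iii) for bounded compactly supported data, and from i) in general. Together with i), this gives for $t=T_1+s$
$$
\int x_d\,du_t\geq c\rho\,e^{-s},\qquad\Big(\int x_d^2\,du_t\Big)^{1/2}\leq R+C\rho\,e^{-s}.
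$$
The set $\{x_d>R\}$ is negligible for $u_\infty$, so its $u_t$-measure is at most $\tv(t)$. By the Cauchy--Schwarz inequality,
$$
c\rho\,e^{-s}\leq R+\big(R+C\rho\,e^{-s}\big)\sqrt{\tv(t)} .
$$
Hence there is $\eps\in(0,1/8]$, independent of $L$, such that $\tv(t)>\eps$ whenever $c\rho\,e^{-s}\geq2R$. Therefore $\tmix(\eps)\geq3\log\rho-C$. Since $\tmix(1-\eps)\leq\tmix(7/8)$ and $|\log\rho-\gamma\log L|\leq C$, the proof is complete.
\hfill$\Box$

\bigskip

\begin{remark}
The criterion in Corollary \ref{coro}~a) is met for every potential when the starting point is far enough. Let $u_0=\delta_{x_0}$, and let $\dot\xi_t=-\nabla V(\xi_t)$ with $\xi_0=x_0$, so that $|\xi_t|\geq e^{-Lt}|x_0|$. It\^o's formula and the bounds on $A$ in the proof of \eqref{Dbound} give $W_2(u_t,\delta_{\xi_t})^2\leq CdL^{|\beta|}$. By \eqref{steady} and \eqref{overlap},
$$
L\,\tmix(\eps)\geq\log\frac{(1-\eps)\,|x_0|}{C\,L^{|\beta|/2}\sqrt d}.
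$$
Thus cutoff occurs whenever $L$ is bounded and $|x_0|/\sqrt d\to\infty$, whatever the behaviour of $d$ and $m$. Some restriction on $\sigma(u_0)$ is needed already for $m=1$ and $V=|x|^2/2$, as the data $\frac12(\delta_0+\delta_{x_0})$ with $|x_0|\to\infty$ show.
\end{remark}

\begin{remark}
Condition \eqref{mccann} is used in \eqref{claim}, and we obtain nothing for $m<1-1/d$. Part of this range is covered in \cite{CFS}, for other distances and explicit solutions. Theorem \ref{conc} allows $\kappa=0$, but we have not derived a cutoff criterion for potentials which are merely convex. Finally, we have not proved that the dependence on $L$ in \eqref{width} is necessary when $m<1$.
\end{remark}

\end{document}
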